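# Local asymptotic normality for discretely observed Hörmander diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local asymptotic normality (LAN) of the exact likelihood for ergodic diffusions that satisfy Hörmander's condition and are observed at times $jh$, $0\le j\le n$. The bracket structure is arbitrary, the coefficients may grow polynomially, and the sampling only has to satisfy $h\to0$ and $nh\to\infty$. The rates are read off from Lie brackets. The Fisher information is that of a nilpotent tangent diffusion, which in general is not Gaussian, and an algebraic criterion decides when it vanishes. For Kolmogorov chains of any length we compute the information in closed form. This shows that the estimators of Gloter and Yoshida are efficient, a question they left open. We also prove LAN for Langevin equations of any order when only the position is observed.

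## 1. Introduction

Gloter and Yoshida [GY] study the degenerate system
$$dX=A(X,Y,\theta_2)\,dt+B(X,Y,\theta_1)\,dW,\qquad dY=H(X,Y,\theta_3)\,dt, \tag{1}$$
observed at times $t_j=jh$ with $nh\to\infty$ and $nh^2\to0$. They construct asymptotically normal estimators of $(\theta_1,\theta_2,\theta_3)$ with rates $\sqrt n$, $\sqrt{nh}$ and $\sqrt{n/h}$. They leave efficiency open, noting that it requires LAN for the exact likelihood.

**Previous results.**

- For elliptic diffusions, Gobet proved local asymptotic mixed normality (LAMN) on a fixed time interval [G1] and LAN in the ergodic case [G2]. Nguyen [Ng] recently proved efficiency of the exact maximum likelihood estimator, again under ellipticity.
- For degenerate diffusions, Gloter and Gobet [GG] proved LAMN for scalar integrated diffusions. Fukasawa and Ogihara [FO] proved it for a class of multidimensional degenerate diffusions, under complete and partial observation. These results concern a fixed time interval, the rate $\sqrt n$, and approximately Gaussian increments.
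- In the ergodic hypoelliptic case there are many results on particular estimators [ST, DS, GY, IBG, IB]. They include systems with two smooth blocks, and designs with $nh^p\to0$ for some $p$.

To my knowledge, no matching lower bound was known for (1), and there was no likelihood theory under a general Hörmander condition.

**What is new.**

1. Theorem 1 and Corollary 3 give LAN under Hörmander's condition of any step, for nonparametric and parametric alternatives. There is no condition of the form $nh^p\to0$, no global Lipschitz condition, and no positivity assumption on the transition density.
2. Theorem 2 characterizes the directions that carry no information. In all other directions the rates are exact.
3. Theorem 4 computes the information for chains of any length and settles the question of [GY].
4. Theorem 5 gives LAN, jointly for drift and diffusion parameters, when only the position in a Langevin equation is observed.

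The coefficients are assumed to be $C^\infty$ in the state variable. I do not construct efficient estimators for the non-Gaussian models.

**Method.** Representing the score by Malliavin calculus is due to Gobet. Combining this with Jeganathan's $L^2$ approach [J], so as to avoid lower bounds on densities, is due to [FO]. Nilpotent approximation goes back to [RS] (see also [B]), and bracket-adapted bounds on the Malliavin matrix to [KS].

The main new step is a bound on the score that has the right order in every bracket direction, is uniform in $h$, and needs no moments of the Jacobian of the original flow. We obtain it by randomizing the level that the path reaches, and integrating by parts on a time grid adapted to that level.

## 2. Setting and results

### 2.1 Assumptions

Let $O\subset\mathbb R^d$ be open. Some coordinates may be angles, which changes nothing below. Let $\varrho:O\to[1,\infty)$ be smooth with compact sublevel sets.

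A smooth function is *tempered* if $|\partial^\beta f|\le C_\beta\varrho^{C_\beta}$ for every multi-index $\beta$. A family is *uniformly tempered* if the constants are common to the family. We assume that $\varrho$ is tempered. The basic case is $O=\mathbb R^d$, $\varrho=1+|x|^2$.

Consider the Stratonovich equation with tempered vector fields
$$dX_t=\sum_{i=0}^mV_i(X_t)\circ dW^i_t,\qquad W^0_t=t. \tag{2}$$
Put $w_0=2$ and $w_i=1$ for $i\ge1$. For a word $\alpha=(i_1,\dots,i_k)$ with $i_k\ne0$, let
$$V_\alpha=[V_{i_1},[V_{i_2},\dots,V_{i_k}]],\qquad |\alpha|=w_{i_1}+\dots+w_{i_k}.$$
Let $\mathcal M_k$ be the set of combinations of the $V_\alpha$, $|\alpha|\le k$, with tempered coefficients, and let $\mathcal M_0=0$. The Jacobi identity gives $[\mathcal M_k,\mathcal M_l]\subset\mathcal M_{k+l}$. Also $[V_0,\mathcal M_k]\subset\mathcal M_{k+2}$.

**(H)** For some $s$ and $C$, $\ \sum_{|\alpha|\le s}\langle V_\alpha,e\rangle^2\ge C^{-1}\varrho^{-C}$ on $O$ for all unit vectors $e$.

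**(E)** The solution stays in $O$, and $\sup_tE\varrho(X_t)^p<\infty$ for all $p$. There is a probability measure $\nu$ on $O$ such that $T^{-1}\int_0^Tf(X_t)dt\to\int f\,d\nu$ in probability for all $f\in C_c(O)$.

By Itô's formula and the Burkholder–Davis–Gundy inequality, (E) implies
$$\sup_tE\sup_{t\le u\le t+1}\varrho(X_u)^p<\infty\quad\text{for all }p. \tag{3}$$
Throughout, $h=h_n\to0$, $nh\to\infty$ and $\varepsilon=\sqrt h\le1$. The law of $(X_{t_j})_{0\le j\le n}$ is $P_n$. All alternatives have the same initial law as $X$, and a path that leaves $O$ is sent to a cemetery point $\dagger$.

We use the Malliavin calculus of [Nu], with derivative $D$, divergence $D^*$ and Malliavin matrix $\gamma_F$. Write $D_vF=\langle DF,v\rangle$. When $\gamma_F$ is invertible, the solution of $D_vF=\dot F$ with least norm is
$$v(F,\dot F)=\sum_j(\gamma_F^{-1}\dot F)_j\,DF^j. \tag{4}$$
It does not change when $(F,\dot F)$ is replaced by $(\Phi(F),\nabla\Phi(F)\dot F)$ for a diffeomorphism $\Phi$.

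### 2.2 The tangent model

Fix $x\in O$. Choose brackets $Y_1,\dots,Y_d$ of weights $k_1,\dots,k_d\le s$ such that, for each $k$, the vectors $Y_j(x)$ with $k_j\le k$ form a basis of $\mathcal M_k(x)$. This identifies $\bigoplus_k\mathcal M_k(x)/\mathcal M_{k-1}(x)$ with $\mathbb R^d$. For $Y\in\mathcal M_k$, let $\pi_kY\in\mathbb R^d$ be the class of $Y(x)$ in the $k$-th summand. Writing $e^Z$ for the time-one flow of $Z$, put
$$\Phi_{\varepsilon,t}(y)=e^{t\varepsilon^2V_0}\,e^{Z}x,\qquad Z=\sum_j\varepsilon^{k_j}y_jY_j .$$

Lemma 6 below shows that the pullbacks $\Phi_{\varepsilon,t}^*(\varepsilon^{|\alpha|}V_\alpha)$ converge to polynomial fields $\hat V_\alpha(t,y)$. Given functions $a=(a_{i\alpha})_{0\le i\le m,\,|\alpha|\le s}$, the *tangent model* at $x$ is
$$d\hat X^\lambda_t=\sum_{i=1}^m\hat V_i(t,\hat X_t^\lambda)\circ dW_t^i+\lambda\sum_{i=0}^m\sum_\alpha a_{i\alpha}(x)\hat V_\alpha(t,\hat X^\lambda_t)\circ dW^i_t,\qquad \hat X^\lambda_0=0. \tag{5}$$
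Write $\hat X=\hat X^0$. The *score* $S_x(a;W)$ is the square-integrable function of $\hat X_1$ such that
$$\partial_\lambda|_{\lambda=0}\,Ef(\hat X_1^\lambda)=E[f(\hat X_1)S_x(a;W)],\qquad f\in C_c^\infty .$$
We will see that it exists and is linear in $a$. Put $I_x(a)=E\,S_x(a;W)^2$.

### 2.3 The general theorem

**Theorem 1.** *Assume (H) and (E). Let the functions $a^n_{i\alpha}$ be uniformly tempered and converge pointwise to $a_{i\alpha}$. Let $Q_n$ be the law of the observations when $V_i$ is replaced by*
$$V_i^n=V_i+n^{-1/2}\sum_{|\alpha|\le s}h^{(|\alpha|-w_i)/2}\,a^n_{i\alpha}V_\alpha,\qquad 0\le i\le m.$$
*Then $\mathcal I(a)=\int I_x(a)\,\nu(dx)$ is finite, and under (2),*
$$\log\frac{dQ_n}{dP_n}=\Delta_n(a)-\tfrac12\mathcal I(a)+o_P(1),$$
$$\Delta_n(a)=\frac1{\sqrt n}\sum_{j=1}^nS_{X_{t_{j-1}}}(a;W^{(j)})\ \Rightarrow\ \mathcal N(0,\mathcal I(a)),$$
*where $W^{(j)}_t=h^{-1/2}(W_{t_{j-1}+ht}-W_{t_{j-1}})$.*

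The expansion itself shows that $\Delta_n(a)$ equals a statistic up to $o_P(1)$.

Call $x$ *regular* if each $\dim\mathcal M_k(\cdot)$ is constant near $x$. For real-analytic coefficients, Lebesgue-almost every point is regular. Then $\nu$-almost every point is regular too, by Lemma 11.

**Theorem 2.** *Let $x$ be regular and put $b_i^k=\sum_{|\alpha|=k}a_{i\alpha}(x)\,\pi_kV_\alpha$. Then $I_x(a)=0$ if and only if, for every $k$,*
$$b_0^k=0\qquad\text{and}\qquad\tau^k:=\sum_{i=1}^m\big(\pi_1V_i\otimes b_i^k+b_i^k\otimes\pi_1V_i\big)=0 .$$

Now let the fields depend in a $C^1$ way on $\theta$ near $\theta^*\in\mathbb R^p$. The brackets $V_\alpha$ and assumptions (H), (E) refer to $\theta^*$. Assign integer *orders* $r_l\ge-1$ to the parameters so that the following holds.

**(P)** $\partial_{\theta_l}V_i(\cdot,\theta)=\sum_{|\alpha|\le w_i+r_l}c_{li\alpha}(\cdot,\theta)V_\alpha$, where the $c_{li\alpha}$ are uniformly tempered and continuous in $\theta$.

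**Corollary 3.** *Under (H), (E) and (P), the model is LAN at $\theta^*$ with rate matrix $\varphi_n=\operatorname{diag}(h^{r_l/2}/\sqrt n)$. That is, for $u_n\to u$,*
$$\log\frac{dP_n^{\theta^*+\varphi_nu_n}}{dP_n^{\theta^*}}=u^\top\Delta_n-\tfrac12u^\top\Gamma u+o_P(1),\qquad\Delta_n\Rightarrow\mathcal N(0,\Gamma).$$
*Here $u^\top\Gamma u=\mathcal I(a^u)$, with $a^u_{i\alpha}=\sum_{l:\,w_i+r_l=|\alpha|}u_l\,c_{li\alpha}(\cdot,\theta^*)$.*

*Proof.* Enlarge $s$ if necessary and apply Theorem 1 to
$$a^n_{i\alpha}=\sum_{l:\,w_i+r_l\ge|\alpha|}u_{n,l}\,h^{(w_i+r_l-|\alpha|)/2}\int_0^1c_{li\alpha}(\cdot,\theta^*+t\varphi_nu_n)\,dt.\qquad\square$$

If $\Gamma$ is invertible, the convolution and minimax theorems apply [V, Ch. 8]. In particular, for all estimators $\hat\theta_n$ and every bowl-shaped loss $w$,
$$\lim_{c\to\infty}\liminf_n\sup_{|u|\le c}E_{\theta^*+\varphi_nu}\,w\big(\varphi_n^{-1}(\hat\theta_n-\theta^*)-u\big)\ \ge\ E\,w(\mathcal N(0,\Gamma^{-1})).$$

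**Example (active Brownian particle in a trap).** Let $\mathbf e=(\cos\phi,\sin\phi)$ and $v,c,\sigma>0$. From a fixed starting point, consider
$$d\mathbf r=(v\mathbf e-c\,\mathbf r)\,dt,\qquad d\phi=\omega\,dt+\sigma\,dW .$$
Here $V_1=\sigma\partial_\phi$, $[V_0,V_1]=-\sigma v\,\mathbf e^\perp$ and $[V_1,[V_0,V_1]]=\sigma^2v\,\mathbf e$. These have weights $1,3,4$, so (H) holds, and every point is regular. Condition (E) holds because $\mathbf r$ is bounded and is an exponential moving average of a function of Brownian motion on the circle.

The parameters $(\omega,\sigma,v,c)$ have orders $(-1,0,2,2)$, so the rates are
$$\sqrt{nh},\qquad\sqrt n,\qquad\sqrt n/h,\qquad\sqrt n/h .$$
By Theorem 2, $u^\top\Gamma u=0$ forces $u_\omega=u_\sigma=0$ and $u_v=u_c\langle\mathbf r,\mathbf e\rangle$ $\nu$-a.e. Since $\nu$ has a density, $\Gamma$ is positive definite. In this example the fluctuation along $\mathbf e$ is quadratic in $W$, and the support of the transition law depends on the parameter.

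### 2.4 Kolmogorov chains and partial observation

Let $X=(X^0,\dots,X^q)$, with $X^k\in\mathbb R^{d_k}$, solve the Itô system
$$dX^0=b_0(X,\beta_0)dt+\sigma(X,\vartheta)dW,\qquad dX^k=b_k(X^{k-1},\dots,X^q,\beta_k)dt\quad(1\le k\le q). \tag{6}$$
Assume that the coefficients and their first parameter derivatives are uniformly tempered and continuous in the parameter. At the true value put
$$G_k=\partial_{x^{k-1}}b_k,\qquad\Pi_k=G_k\cdots G_1,\qquad\Pi_0=I,\qquad C_k=\Pi_k\sigma\sigma^\top\Pi_k^\top .$$
Assume (E), and that each $C_k^{-1}$ exists and is tempered.

For a parameter direction $u$, let $\dot b_k$, $\dot\sigma$, $\dot C_0$ be the derivatives in that direction, and put $\dot C_k=\Pi_k\dot C_0\Pi_k^\top$. Let $L_k$ be the orthonormal Legendre polynomials on $[0,1]$, and define
$$\mu_k=\sum_{l=0}^kc_{kl}\,G_k\cdots G_{l+1}\dot b_l,\qquad c_{kl}=\int_0^1L_k^{(l)}(t)\,dt .$$

**Theorem 4.** *Model (6) is LAN, with rate $\sqrt n$ for $\vartheta$, rate $\sqrt n\,h^{1/2-k}$ for $\beta_k$, and*
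$$u^\top\Gamma u=\sum_{k=0}^q\int\Big\{\tfrac12\operatorname{tr}\big[(C_k^{-1}\dot C_k)^2\big]+\mu_k^\top C_k^{-1}\mu_k\Big\}d\nu. \tag{7}$$
*In particular, consider (1) under the hypotheses of the limit theorems of [GY]. Suppose the coefficients and their first parameter derivatives are smooth in the state, with all derivatives of polynomial growth uniformly in $\theta$. Then the one-step and joint estimators of [GY] are regular and asymptotically efficient.*

One has $c_{00}=1$, $c_{11}^2=12$, $c_{22}^2=720$ and $c_{10}=c_{20}=c_{21}=0$. So $\Gamma$ is block diagonal for $q\le2$. This fails in general for $q\ge3$, because $\mu_3=2\sqrt7\,(G_3G_2\dot b_1+60\,\dot b_3)$.

**Theorem 5.** *In (6), let $q\ge1$, $O=\mathbb R^d$, $\varrho=1+|x|^2$ and $b_k=x^{k-1}$ for $k\ge1$. Suppose that only the positions $X^q_{t_j}$ are observed. Assume either that $nh^2\to0$, or that $X$ is strongly mixing with $\int_0^\infty\alpha(t)^{1/2}dt<\infty$. Then the model is LAN, with rates $(\sqrt n,\sqrt{nh})$ for $(\vartheta,\beta_0)$ and*
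$$u^\top\Gamma'u=\int\Big\{\tfrac12\operatorname{tr}\big[(C_0^{-1}\dot C_0)^2\big]+\dot b_0^\top C_0^{-1}\dot b_0\Big\}d\nu .$$

Thus hiding all derivatives of the position loses no information about the drift. It divides the information about the diffusion coefficient by exactly $q+1$.

## 3. The tangent model

Give $t$ degree $2$ and $y_j$ degree $k_j$.

**Lemma 6.** *For $Y\in\mathcal M_k$, the field $\Phi_{\varepsilon,t}^*(\varepsilon^kY)$ converges as $\varepsilon\to0$ to a field $\hat Y$, locally uniformly in $(t,y)$ together with all derivatives. The $j$-th component of $\hat Y$ is a homogeneous polynomial of degree $k_j-k$, and $\hat Y(0,0)=\pi_kY$.*

*Proof.* The map $\Phi_{1,t}$ is a chart for $(t,y)$ near $0$. Put $Y^\sharp=\Phi_{1,t}^*Y$. The $j$-th component of $\Phi^*_{\varepsilon,t}(\varepsilon^kY)$ is
$$\varepsilon^{k-k_j}Y^{\sharp j}(\varepsilon^2t,\varepsilon^{k_1}y_1,\dots,\varepsilon^{k_d}y_d).$$
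By Taylor's formula, pointwise convergence of this expression implies smooth convergence to a homogeneous polynomial of degree $k_j-k$. So it suffices to prove pointwise convergence.

Let $E_\varepsilon$ be the matrix with columns $\varepsilon^{k_j}Y_j(x)$. Then $|E_\varepsilon^{-1}|=O(\varepsilon^{-s})$, and $E_\varepsilon^{-1}\varepsilon^lY'(x)\to\pi_lY'$ for every $l$ and every $Y'\in\mathcal M_l$. Variation of constants for $\partial_{y_j}e^Zx$ gives
$$\Phi^*_{\varepsilon,t}(\varepsilon^kY)(y)=\Lambda_\varepsilon^{-1}E_\varepsilon^{-1}\big[(e^Z)^*(e^{t\varepsilon^2V_0})^*\varepsilon^kY\big](x), \tag{8}$$
where the $j$-th column of $\Lambda_\varepsilon$ is $E_\varepsilon^{-1}\int_0^1[(e^{uZ})^*\varepsilon^{k_j}Y_j](x)\,du$.

Expand the pullbacks in Lie series up to a remainder $O(\varepsilon^{s+1})$. Each term has the form $\varepsilon^lY'(x)$ with $Y'\in\mathcal M_l$, so it converges after multiplication by $E_\varepsilon^{-1}$. The limit of $\Lambda_\varepsilon$ is the identity plus a matrix that strictly raises weights, and is therefore invertible. Hence (8) converges. At $(0,0)$ its limit is $\pi_kY$. $\square$

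Passing to the limit also gives the following rules. For a smooth function $f$, $\widehat{fY}=f(x)\hat Y$. If $Y\in\mathcal M_{k-1}$, then $\hat Y=0$ at weight $k$. Finally,
$$\hat V_{(i,\alpha)}=[\hat V_i,\hat V_\alpha]\quad(i\ge1),\qquad\hat V_{(0,\alpha)}=\partial_t\hat V_\alpha. \tag{9}$$

By homogeneity, (5) is triangular. So $\hat X^\lambda_t$ is a polynomial in $\lambda$ whose coefficients lie in a finite sum of Wiener chaoses. The same holds for the Jacobian of the flow and its inverse.

The vectors $\hat V_\alpha(0,0)$ span $\mathbb R^d$. By (9), the usual proof of Hörmander's theorem shows that $\gamma_{\hat X_1}^{-1}$ has all moments. (This is Step 2 of Lemma 7 below, with $\partial_t$ in place of $[A_0,\cdot]$.) Integration by parts now gives the score:
$$S_x=E[\hat H\mid\hat X_1],\qquad\hat H=D^*v(\hat X_1,\partial_\lambda|_{0}\hat X_1^\lambda). \tag{10}$$
It is linear in $a$, and its defining identity also holds for polynomials $f$.

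**Proof of Theorem 2.** Near a regular point, each $Y\in\mathcal M_k$ is a smooth combination of the $Y_j$ with $k_j\le k$. Hence $\hat Y=\sum_j(\pi_kY)_j\hat Y_j$. The generator of $(t,\hat X_t^\lambda)$ is therefore $\mathcal L_\lambda=\mathcal L+\lambda\sum_k\dot{\mathcal L}_k+O(\lambda^2)$, where
$$\mathcal L=\partial_t+\tfrac12\sum_{i\ge1}\hat V_i^2,\qquad\dot{\mathcal L}_k=\sum_j(b_0^k)_j\hat Y_j+\tfrac12\sum_{j,l}\tau^{k-1}_{jl}\hat Y_j\hat Y_l,\qquad\tau^0=0 .$$

Suppose that all $b_0^k$ and $\tau^k$ vanish, and let $f\in C_c^\infty$. The function $u(t,y)=E[f(\hat X_1)\mid\hat X_t=y]$ is smooth, has derivatives of polynomial growth, and solves $\mathcal Lu=0$. Itô's formula for $u(t,\hat X_t^\lambda)$ gives $Ef(\hat X_1^\lambda)-Ef(\hat X_1)=O(\lambda^2)$. So $S_x=0$.

Conversely, suppose that $S_x=0$ and that $k$ is minimal with $(b_0^k,\tau^{k-1})\ne0$. Let $f(y)$ be a homogeneous polynomial of degree $k$. Then $Ef(\hat X^\lambda_1)=(e^{\mathcal L_\lambda}f)(0,0)$, where the series is finite. The operator $\mathcal L$ lowers degrees by $2$, and $\dot{\mathcal L}_l$ lowers them by $l$. So the derivative at $\lambda=0$ is $\dot{\mathcal L}_kf(0,0)$, and this must vanish.

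Recall that $\hat Y_j(0,0)$ is the $j$-th unit vector. Taking $f=y_jy_l$ with $k_j+k_l=k$ gives $\tau^{k-1}=0$. Taking next $f=y_j$ with $k_j=k$ gives $b_0^k=0$. This is a contradiction. $\square$

## 4. A uniform bound on the score

By (3) and a diagonal argument, there are integers $K_n\to\infty$ such that
$$K_n=n^{o(1)},\qquad n\sup_tP\Big(\sup_{t\le u\le t+1}\varrho(X_u)>K_n-1\Big)\to0. \tag{11}$$
Rescale one sampling interval to $[0,1]$. Let $X^\lambda$ start at $x$ and solve the equation with fields
$$\varepsilon^{w_i}V_i+\lambda\sum_\alpha\varepsilon^{|\alpha|}a^n_{i\alpha}V_\alpha,\qquad0\le\lambda\le n^{-1/2}. \tag{12}$$
The values $\lambda=0$ and $\lambda=n^{-1/2}$ give the transitions of $P_n$ and $Q_n$.

In this section $n$ is large and $R\in\{1,\dots,K_n\}$. Constants $C$ may depend on the order of a moment or a derivative. They do not depend on $n$, $\lambda$, $R$ or the starting point. By (11), $\lambda R^C\to0$ uniformly.

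### 4.1 A short interval

Let $\chi_R=\chi(\varrho/R)$, where $\chi$ is smooth, equals $1$ on $[0,2]$, and vanishes on $[3,\infty)$. Multiply the fields (12) by $\chi_R$. Divide $[0,1]$ into $M$ equal intervals, where
$$M=1\vee\big\lceil h\max_i\|\chi_RV_i\|_{C^2}^2\big\rceil\le CR^C,\qquad\eta=\sqrt{h/M}.$$
Rescaled to unit length, each of these intervals has the fields
$$A_i=\chi_R\,\eta^{w_i}V_i+\lambda B_i,\qquad B_i=\chi_R\sum_\alpha M^{(|\alpha|-w_i)/2}a^n_{i\alpha}\,\eta^{|\alpha|}V_\alpha .$$
They satisfy
$$\|A_i\|_{C^2}\le2,\qquad\|A_i\|_{C^k}+\|B_i\|_{C^k}\le C\eta R^C. \tag{13}$$

**Lemma 7.** *Let $d\Xi=\sum_iA_i(\Xi)\circ dW^i$, with $\Xi_0=y$ and $\varrho(y)\le R$. Then $\gamma_{\Xi_1}^{-1}$ has all moments, and $v=v(\Xi_1,\partial_\lambda\Xi_1)$ satisfies, for all $p$,*
$$\|D^*v\|_p\le CR^C,\qquad\Big\|\sup_{t\le1}|(\partial_\lambda-D_v)\Xi_t|\Big\|_p\le C\eta R^C .$$
*For fixed $n$ and $R$, the density of $\Xi_1$ is bounded uniformly in $y$.*

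*Proof.* Let $J_t$ be the Jacobian of the flow. By the first bound in (13), $\sup_t|J_t^{\pm1}|$ has bounded moments. The Malliavin derivatives of $\Xi$ and $J^{\pm1}$ solve linear equations with bounded homogeneous coefficients, so their moments are at most $CR^C$.

*Step 1: normalization.* Put
$$T=\Big(\sum_{|\alpha|\le s}\eta^{2|\alpha|}V_\alpha(y)V_\alpha(y)^\top\Big)^{-1/2}.$$
By (H), $|T|\le C\eta^{-s}R^C$. Hence $|T\eta^{|\alpha|}V_\alpha(y)|\le CR^C$ for each word $\alpha$; for $|\alpha|\le s$ the bound is $1$.

Call a field *admissible* if it is obtained from $A_1,\dots,A_m,B_0,\dots,B_m$ by a fixed finite sequence of linear combinations and operations $[A_i,\cdot]$, $0\le i\le m$. Near $y$, an admissible $Y$ is a finite sum $\sum c_\alpha\eta^{|\alpha|}V_\alpha$, and each derivative of each $c_\alpha$ at $y$ is at most $CR^C$. This follows by induction from the Leibniz and Jacobi identities. In particular, $|TY(y)|\le CR^C$.

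The process $Z_Y(t)=TJ_t^{-1}Y(\Xi_t)$ satisfies
$$dZ_Y=\sum_{i\ge1}Z_{[A_i,Y]}\,dW^i+Z_{\mathcal AY}\,dt,\qquad\mathcal AY=[A_0,Y]+\tfrac12\sum_{i\ge1}[A_i,[A_i,Y]]. \tag{14}$$
Iterate (14) $s$ times. This produces iterated integrals with constant coefficients $TY'(y)$, where $Y'$ is admissible. The remainders are iterated integrals of processes $Z_{Y''}$, where $\|Y''\|_{C^1}\le C\eta^sR^C$ by (13). The factor $\eta^s$ compensates for $|T|$. Thus, for admissible $Y$,
$$\big\|\sup_t|Z_Y(t)|\big\|_p+\sup_t\|Z_Y(t)\|_{\mathbb D^{1,p}}\le CR^C. \tag{15}$$

*Step 2: nondegeneracy.* Let $\mathcal C=\sum_{i\ge1}\int_0^1Z_{A_i}Z_{A_i}^\top dt$. We show that $\|\mathcal C^{-1}\|_p\le CR^C$.

Fix a unit vector $e$ and put $z_Y=\langle e,Z_Y\rangle$. The brackets $A_\alpha$ of the fields $A_i$ satisfy $|TA_\alpha(y)-T\eta^{|\alpha|}V_\alpha(y)|\le C\lambda R^C$. So, for large $n$,
$$\sum_{|\alpha|\le s}z_{A_\alpha}(0)^2\ge\tfrac12. \tag{16}$$

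We use Norris's lemma [Nu, Lemma 2.3.2] in the following form. Suppose $dz=b\,dt+u\,dW$ and $db=b'dt+u'dW$, and let $\Lambda=\sup_{t\le1}(|b|+|u|+|b'|+|u'|)$. There are absolute constants $c_1,c_2>0$ such that, for $p\ge2$ and $0<\delta<1$,
$$P\Big(\int_0^1z^2<\delta^{c_1},\ \int_0^1(b^2+|u|^2)\ge\delta\Big)\le C_p(1+E\Lambda^p)\,\delta^{c_2p}.$$

By (14) and (15), the lemma passes smallness of $\int z_Y^2$ to $[A_i,Y]$ for $i\ge1$, and to $\mathcal AY$. A second application passes it to $[A_i,[A_i,Y]]$, and hence to $[A_0,Y]$. Start from $Y=A_i$, $i\ge1$, and iterate. We obtain $c>0$ such that, for every $p$, outside an event of probability at most $CR^C\delta^p$,
$$e^\top\mathcal Ce\le\delta\quad\Longrightarrow\quad\sum_{|\alpha|\le s}\int_0^1z_{A_\alpha}^2dt\le C\delta^c .$$

For small $\delta$, the last inequality and (16) force the $1/3$-Hölder norm of some $z_{A_\alpha}$ to exceed $C^{-1}\delta^{-c/3}$. By (14), (15) and Kolmogorov's criterion, the moments of these norms are at most $CR^C$. Hence $P(e^\top\mathcal Ce\le\delta)\le CR^C\delta^p$ for all $p$. A $\delta^2$-net of the unit sphere gives
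$$P(\lambda_{\min}(\mathcal C)\le\delta)\le P(|\mathcal C|>\delta^{-1})+C\delta^{-2d}\sup_eP(e^\top\mathcal Ce\le3\delta),$$
and the claim follows.

Since $\gamma_{\Xi_1}=J_1T^{-1}\mathcal CT^{-1}J_1^\top$, we also obtain the assertions about $\gamma_{\Xi_1}$ and the density.

*Step 3: the control.* We have $D^i_t\Xi_1=J_1T^{-1}Z_{A_i}(t)$ and $\partial_\lambda\Xi_1=J_1T^{-1}\xi$, where $\xi=\sum_{i\ge0}\int_0^1Z_{B_i}\circ dW^i$. Therefore
$$v_t^i=Z_{A_i}(t)^\top\mathcal C^{-1}\xi .$$
Steps 1 and 2 give $\|v\|_{\mathbb D^{1,p}}\le CR^C$, and Meyer's inequality then bounds $D^*v$. The last estimate follows from (13) and the formulas
$$\partial_\lambda\Xi_t=J_t\sum_{i\ge0}\int_0^tJ_u^{-1}B_i(\Xi_u)\circ dW_u^i,\qquad D_v\Xi_t=J_t\sum_{i\ge1}\int_0^tJ_u^{-1}A_i(\Xi_u)v^i_u\,du.\qquad\square$$

### 4.2 A whole sampling interval

Let $\varrho^*=\sup_{t\le1}\varrho(X^\lambda_t)$, which is infinite if the path leaves $O$. Let $U$ be independent of $W$, with density $\phi(u)\propto u^8(1-u)^8$ on $(0,1)$. Then $(\phi'/\phi)(U)$ is centered and lies in $L^8$. Define the randomized level and the killed endpoint by
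$$\kappa=\lceil\varrho^*+U\rceil,\qquad X^{\dagger,\lambda}=\begin{cases}X_1^\lambda&\text{if }\kappa\le K_n,\\ \dagger&\text{otherwise.}\end{cases}$$

For a large $p_0$, let $N(x)=E_x\sup_{t\le1}\varrho(X_t)^{p_0}$, computed under (2). By (3), $\sup_tEN(X_t)<\infty$.

**Lemma 8.** *There are random variables $H^\lambda$ with $E|H^\lambda|^4\le CN(x)$ such that, for every bounded Borel $f$ on $O\cup\{\dagger\}$ and every $\lambda_1\le n^{-1/2}$,*
$$Ef(X^{\dagger,\lambda_1})-Ef(X^{\dagger,0})=\int_0^{\lambda_1}E[f(X^{\dagger,\lambda})H^\lambda]\,d\lambda. \tag{17}$$

*Proof.* We construct a weight $H_R$ for each level $R$, and then combine these weights. If $\varrho(x)>R$, put $H_R=0$. Otherwise let $\bar X$ solve (12) with the fields multiplied by $\chi_R$.

*Step 1: concatenation.* View Wiener space as the product of the $M$ Wiener spaces of the subintervals. On the $l$-th subinterval, use the control of Lemma 7 started at $\bar X_{l/M}$ if $\varrho(\bar X_{l/M})\le R$, and use zero otherwise. Call the concatenated control $v$. Let $Q_R$ be the sum of the $M$ divergences, each taken in its own factor. By Fubini's theorem, $E[D_vF]=E[FQ_R]$ for smooth $F$. Also $\|Q_R\|_p\le CR^C$.

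Put $\mathcal D=\partial_\lambda-D_v$, and consider the event where $\varrho(\bar X_{l/M})\le R$ for all $l$. On this event, the chain rule and induction on $l$ give $\mathcal D\bar X_{l/M}=0$ for all $l$. Hence no Jacobians accumulate from one subinterval to the next. By Lemma 7, on this event,
$$\mathcal D\bar X_1=0,\qquad\sup_t|\mathcal D\varrho(\bar X_t)|\le\Theta,\qquad\text{where }\|\Theta\|_p\le C\sqrt h\,R^C .$$

*Step 2: differentiating the level.* For $B\subset\{1,\dots,R\}$, let $\psi(r)=P(\lceil r+U\rceil\in B)$. This function is $C^1$, vanishes on $[R,\infty)$, and satisfies
$$\psi'(r)=-E\big[1_{\{\lceil r+U\rceil\in B\}}(\phi'/\phi)(U)\big].$$
For multiples $L$ of $M$, put $m_L=L^{-1}\log\sum_{l=0}^L\exp(L\varrho(\bar X_{l/L}))$. Then $m_L\ge\max_l\varrho(\bar X_{l/M})$, and $m_L\to\sup_t\varrho(\bar X_t)$ as $L\to\infty$. The variable $G_L=1_{\{m_L\le R\}}\mathcal Dm_L$ satisfies $|G_L|\le\Theta$. For $f\in C_b^1$,
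$$\partial_\lambda E[f(\bar X_1)\psi(m_L)]=E\big[f(\bar X_1)\{\psi(m_L)Q_R+\psi'(m_L)G_L\}\big].$$

Along a subsequence, $G_L$ converges weakly in $L^2(d\lambda\otimes P)$ to some $G$ with $|G|\le\Theta$. This limit does not depend on $f$ or $B$. Put
$$H_R=Q_R-(\phi'/\phi)(U)\,G. \tag{18}$$
Then $EH_R=0$ and $\|H_R\|_8\le CR^C$.

The processes $\bar X$ and $X^\lambda$ agree until $\varrho$ reaches $2R$. So integrating in $\lambda$ and letting $L\to\infty$ gives
$$\Big[E\,f(X_1^\lambda)1_{\{\kappa\in B\}}\Big]_{\lambda=0}^{\lambda=\lambda_1}=\int_0^{\lambda_1}E\big[f(X^\lambda_1)1_{\{\kappa\in B\}}H_R\big]d\lambda. \tag{19}$$
This extends to bounded Borel $f$. It is trivially true when $\varrho(x)>R$.

*Step 3: summing over levels.* Put $H^\lambda=H_{\kappa\wedge K_n}$. Sum (19) over $R\le K_n$ with $B=\{R\}$. For the mass at $\dagger$, use (19) with $f=1$, $R=K_n$ and $B=\{1,\dots,K_n\}$, together with $EH_{K_n}=0$. This proves (17).

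By (19), $P^\lambda(\kappa\ge R)\le P^0(\kappa\ge R)+CR^Cn^{-1/2}$. The Cauchy–Schwarz inequality now gives
$$E|H^\lambda|^4\le\sum_{R\le K_n}CR^CP^\lambda(\kappa\ge R)^{1/2}\le C\sum_RR^CP^0(\kappa\ge R)^{1/2}+CK_n^Cn^{-1/4}.$$
By Markov's inequality and (11), this is at most $CN(x)$ if $p_0$ is large enough. $\square$

## 5. The limit of one transition

Say that random vectors $F_n$ converge to $F$ *locally smoothly* if, for each $\delta>0$, there are Wiener functionals $F_n'\to F'$ in $\mathbb D^\infty$ with
$$P(F\ne F')<\delta,\qquad\limsup_nP(F_n\ne F_n')<\delta .$$
The next lemma is a variant of known results on convergence in total variation (cf. [BH]).

**Lemma 9.** *Suppose that $F_n\to F$ locally smoothly, that the components of $F$ are in $\mathbb D^\infty$, and that $\gamma_F$ is a.s. invertible. Then the laws converge in total variation. Moreover, $E[G\mid F_n]\to E[G\mid F]$ in $L^2$ for every Wiener functional $G\in L^2$.*

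*Proof.* Let $F_\#G$ be the signed measure $A\mapsto E[G1_{\{F\in A\}}]$. Its total variation norm is $E|E[G\mid F]|$. We first show that $\|(F_n)_\#G-F_\#G\|\to0$. By density we may assume that $G$ is bounded and smooth.

Fix $\delta$ and the corresponding $F_n',F'$. By locality of $D$, $P(\det\gamma_{F'}=0)<\delta$. Choose $\psi\in C_c^\infty(0,\infty)$ with $0\le\psi\le1$ and $E\psi(\det\gamma_{F'})>1-\delta$.

The measures $(F_n')_\#(G\psi(\det\gamma_{F_n'}))$ are tight and converge weakly to $F'_\#(G\psi(\det\gamma_{F'}))$. One integration by parts shows that their first distributional derivatives have uniformly bounded mass. Their densities are therefore bounded in $BV$ and, being tight, relatively compact in $L^1$. So the convergence holds in total variation. These measures differ from the original ones by $O(\delta)$ in the limit, which proves the claim. The case $G=1$ is the first assertion.

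For the second assertion we may assume that $G$ is bounded. Applying the claim to $G'=G-E[G\mid F]$ gives $E[G'\mid F_n]\to0$ in $L^1$, and hence in $L^2$. It remains to approximate $E[G\mid F]$ in $L^2$ by $g(F)$, with $g$ bounded and continuous, and to use $g(F_n)\to g(F)$. $\square$

By Lemma 7, $X^{\dagger,\lambda}$ has a density $p^\lambda$ with respect to Lebesgue measure plus the unit mass at $\dagger$. Write $\|\cdot\|$ for the $L^2$ norm of this measure. Put
$$\mathcal R_n=2\sqrt n\,\big(\sqrt{p^{1/\sqrt n}}-\sqrt{p^0}\big),\qquad\zeta_n=\big(\mathcal R_n/\sqrt{p^0}\big)(X^{\dagger,0}).$$

**Lemma 10.** *If $N(x)<\infty$, then $\zeta_n\to S_x$ in $L^2$ and $\|\mathcal R_n\|^2\to I_x$. Moreover, $\|\mathcal R_n\|^4+ES_x^4\le CN(x)$.*

*Proof.* *Step 1: a formula for $\mathcal R_n$.* Let $\mathsf s^\lambda(y)=E[H^\lambda\mid X^{\dagger,\lambda}=y]$. By (17), $p^\lambda$ has a version that is absolutely continuous in $\lambda$, with derivative $\mathsf s^\lambda p^\lambda$. Apply the chain rule to $\sqrt{p^\lambda+\delta}$ and let $\delta\downarrow0$. This gives
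$$\mathcal R_n=\sqrt n\int_0^{1/\sqrt n}\mathsf s^\lambda\sqrt{p^\lambda}\,d\lambda. \tag{20}$$
In particular, $\|\mathcal R_n\|^4\le CN(x)$.

*Step 2: convergence of the observation.* Take any sequence $\lambda_n\in[0,n^{-1/2}]$. Choose Borel injections $\Psi_n:O\cup\{\dagger\}\to\mathbb R^d$ that invert $\Phi_{\varepsilon,1}$ on balls whose radii tend slowly to infinity. Put $F_n=\Psi_n(X^{\dagger,\lambda_n})$.

Since $\partial_t\Phi_{\varepsilon,t}=\varepsilon^2V_0\circ\Phi_{\varepsilon,t}$, the process $\Phi_{\varepsilon,t}^{-1}(X_t^\lambda)$ solves, while it remains in the chart, the pullback of (12) with the term $\varepsilon^2V_0$ removed. By Lemma 6, its fields converge smoothly on compact sets to those of (5).

Cut off both systems outside a fixed large ball. The resulting solutions $Y^n$ (at $\lambda_n$) and $Y$ (at $0$) satisfy $Y^n\to Y$ uniformly in probability, and
$$(Y_1^n,\partial_\lambda Y_1^n)\to(Y_1,\partial_\lambda Y_1)\quad\text{in }\mathbb D^\infty .$$
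Let $\Omega_n$ be the event that both paths stay inside the ball. By enlarging the ball, $\liminf P(\Omega_n)$ can be made arbitrarily close to $1$. For large $n$, on $\Omega_n$ we have $F_n=Y_1^n$, $\hat X_1=Y_1$ and $\kappa\le\varrho(x)+3$. Thus $F_n\to\hat X_1$ locally smoothly.

*Step 3: convergence of the weight.* For each of the finitely many $R\le\varrho(x)+3$, we have $M=1$ when $n$ is large. Also $H_R-Q_R=O_P(\sqrt h)$ by (18).

The control (4) is invariant under changes of coordinates, and $D$ and $D^*$ are local. Hence on $\Omega_n\cap\{\kappa=R\}$,
$$Q_R=\sum_j\big(c_j\,D^*DY_1^{n,j}-\langle Dc_j,DY_1^{n,j}\rangle\big),\qquad c=\gamma_{Y_1^n}^{-1}\,\partial_\lambda Y^n_1 .$$
Where the Malliavin matrix is invertible, this is a continuous function of quantities that converge by Step 2. The same expression for $Y_1$ equals $\hat H$ on $\Omega_n$. So $H^{\lambda_n}\to\hat H$ in probability. By Lemma 8, the convergence also holds in $L^2$, and Fatou's lemma gives $ES_x^4\le E\hat H^4\le CN(x)$.

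*Step 4: conclusion.* By Lemma 9 and (10), $E[H^{\lambda_n}\mid F_n]\to S_x$ in $L^2$. Lemma 9 also gives $p^{\lambda_n}-p^0\to0$ in $L^1$. Therefore, for bounded continuous $g$,
$$\big\|\mathsf s^{\lambda_n}\sqrt{p^{\lambda_n}}-g(\Psi_n)\sqrt{p^0}\big\|\to\|S_x-g(\hat X_1)\|_2 .$$
Since $\lambda_n$ was arbitrary, (20) yields
$$\limsup_n\big\|\mathcal R_n-g(\Psi_n)\sqrt{p^0}\big\|\le\|S_x-g(\hat X_1)\|_2 .$$
Let $g(\hat X_1)$ approach $S_x$ in $L^2$. Both convergence assertions follow. $\square$

On $\{N<\infty\}$, the lemma also shows that $S_x$ has a version that is jointly measurable in $(x,W)$, and that it does not depend on the choice of the $Y_j$.

## 6. Proof of Theorem 1

The function $x\mapsto I_x$ need not be continuous. We therefore need a law of large numbers for measurable functions.

**Lemma 11.** *The measure $\nu$ is absolutely continuous, and $\nu(N=\infty)=0$. Suppose that Borel functions $f_n$ converge to $f$ pointwise on $\{N<\infty\}$, and that $f_n^2\le CN$. Then, for each fixed integer $\ell\ge1$,*
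$$\frac\ell n\sum_{0\le k<n/\ell}f_n(X_{t_{\ell k}})\to\int f\,d\nu\quad\text{in probability,}$$
*and the integral is finite.*

*Proof.* Fix $R$. Apply the density bound of Lemma 7 with $\lambda=0$ and one fixed $n$. Together with the Markov property and (3), it gives
$$\sup_{t\ge1}P(X_t\in A)\le C_R\operatorname{Leb}(A)+C/R. \tag{21}$$
By (E), $\nu(A)$ satisfies the same bound, first for open $A$ and then for Borel $A$. So $\nu$ is absolutely continuous.

For $f_n=f\in C_c^\infty(O)$, the convergence follows from (E), because the sum differs from the time average by $o(1)$ in $L^1$.

Next let $f_n$ be uniformly bounded and converge everywhere. By the theorems of Egorov and Lusin, on any compact set and outside a set of small Lebesgue measure, the $f_n$ are eventually uniformly close to one function in $C_c^\infty(O)$ with the same bound. By (21) and (3), the exceptional sets contribute arbitrarily little, and the times $t_j<1$ are a vanishing fraction of all times. This proves the convergence in this case. Taking $f_n=1_{\{N=\infty\}}$ shows that $\nu(N=\infty)=0$.

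In general, truncating $f_n$ at level $c$ costs $O(1/c)$ in $L^1$, because $\sup_tEN(X_t)<\infty$. The same moment bound shows that $f$ is $\nu$-integrable. $\square$

Attach an independent copy of $U$ to each sampling interval, and kill the observed chain at the first interval with $\kappa>K_n$. Let $\tilde P_n$ and $\tilde Q_n$ be the resulting laws. Their transition densities are $p^0$ and $p^{1/\sqrt n}$, and $\dagger$ is absorbing. By (11), the probability of killing under $\tilde P_n$ tends to zero. Hence $\|P_n-\tilde P_n\|_{TV}\to0$.

Let $\zeta_j,S_j,\mathcal R_j$ be the quantities of Lemma 10 for the $j$-th interval, started at $X_{t_{j-1}}$. Let $E_{j-1}$ denote conditional expectation given the past. When no killing occurs,
$$\log\frac{d\tilde Q_n}{d\tilde P_n}=2\sum_{j=1}^n\log\Big(1+\frac{\zeta_j}{2\sqrt n}\Big). \tag{22}$$
Both densities have mass one, so $E_{j-1}\zeta_j=-\|\mathcal R_j\|^2/(4\sqrt n)$ exactly. This identity is the reason that no condition on $nh^p$ is needed.

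Write $\mathcal I=\mathcal I(a)$. Lemmas 10 and 11 give, in probability,
$$\frac1n\sum_j\|\mathcal R_j\|^2\to\mathcal I,\qquad\frac1n\sum_jE_{j-1}S_j^2\to\mathcal I,\qquad\frac1n\sum_jE_{j-1}(\zeta_j-S_j)^2\to0 .$$
The $S_j$ are martingale differences with bounded fourth moments. Hence $\Delta_n\Rightarrow\mathcal N(0,\mathcal I)$, $\ n^{-1}\sum S_j^2\to\mathcal I$ and $\max_j|S_j|=o_P(\sqrt n)$. By Lenglart's inequality,
$$\frac1{\sqrt n}\sum_j\zeta_j=\Delta_n-\frac{\mathcal I}4+o_P(1),\qquad\frac1n\sum_j\zeta_j^2=\mathcal I+o_P(1),\qquad\max_j|\zeta_j|=o_P(\sqrt n).$$
Expanding the logarithm shows that (22) equals $\Delta_n-\mathcal I/2+o_P(1)$.

By Le Cam's first lemma, $\tilde Q_n$ is contiguous to $\tilde P_n$. So killing is also negligible under $\tilde Q_n$, and $\|Q_n-\tilde Q_n\|_{TV}\to0$. The two likelihood ratios therefore differ by $o_P(1)$. Since the limit is positive, so do their logarithms. $\square$

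## 7. Proof of Theorem 4

*The brackets.* Let $\mathcal E_k$ be the set of tempered fields whose blocks of index greater than $k$ vanish. Then $V_i\in\mathcal E_0$ for $i\ge1$, and $[\mathcal E_k,\mathcal E_l]\subset\mathcal E_{k\vee l}$.

If $Y\in\mathcal E_k$, then $[V_0,Y]\in\mathcal E_{k+1}$, and its block $k+1$ is $-G_{k+1}Y^k$. Since $C_k^{-1}$ is tempered, induction on $k$ gives
$$\mathcal M_{2k+1}=\mathcal M_{2k+2}=\mathcal E_k .$$
So (H) holds. Condition (P) holds with order $0$ for $\vartheta$ and order $2k-1$ for $\beta_k$. The Stratonovich correction lies in $\mathcal M_1$, so its $\vartheta$-derivative does not contribute to the tangent model.

*The tangent model.* Identify $\mathcal M_{2k+1}(x)/\mathcal M_{2k}(x)$ with block $k$. Let $G$ be the block-subdiagonal matrix with entries $G_k(x)$. In (8), every term that contains a bracket with $Z$ vanishes in the limit. Hence $\hat Y=e^{-tG}\pi_kY$ for $Y\in\mathcal M_k$.

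It follows that $\xi=e^G\hat X_1^\lambda$ has the blocks
$$\xi^j=\Pi_j(\sigma+\lambda\dot\sigma)\int_0^1\frac{(1-t)^j}{j!}\,dW_t+\lambda\sum_{l\le j}\frac{G_j\cdots G_{l+1}\dot b_l}{(j-l+1)!}.$$
We decouple them with Legendre polynomials, a standard device for iterated integrals of Brownian motion. The invertible triangular map $z_k=\sum_{j\le k}L_k^{(j)}(0)\,G_k\cdots G_{j+1}\xi^j$ gives
$$z_k=\Pi_k(\sigma+\lambda\dot\sigma)\int_0^1L_k(1-t)\,dW_t+\lambda\mu_k .$$
These Gaussian vectors are independent. Therefore, with $z_k$ evaluated at $\lambda=0$,
$$S_x=\sum_{k=0}^q\big\{\mathsf q_k(z_k)+\mu_k^\top C_k^{-1}z_k\big\},\qquad\mathsf q_k(z)=\tfrac12\big(z^\top C_k^{-1}\dot C_kC_k^{-1}z-\operatorname{tr}C_k^{-1}\dot C_k\big). \tag{23}$$
Its variance is the integrand of (7). Corollary 3 now gives LAN.

*The estimators of [GY].* Model (1) is the case $q=1$. Put $g=\det C_0\det C_1$, $O=\{g>0\}$ and $\varrho=1+|x|^2+1/g$. Assumption [A2] of [GY] gives the moments and the law of large numbers in (E). The process stays in $O$: apply Itô's formula to $(g+\delta)^{-1}$, use these moments, and let $\delta\downarrow0$.

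Formula (7) is their matrix $\Gamma^J$. In their Sections 5 and 6 they prove that both estimators satisfy
$$\varphi_n^{-1}(\hat\theta_n-\theta^*)=\Gamma^{-1}(M_n^{(1)},M_n^{(2)},M_n^{(3)})+o_P(1).$$
By (23), their $M_n^{(2)}$ and $M_n^{(3)}$ are exactly the drift components of $\Delta_n$. Their $M_n^{(1)}$ is the $\vartheta$-component, with second-chaos terms of size $\sqrt h$ added to the Gaussian increments. Since different chaoses are orthogonal, these terms change it by $O_P(\sqrt h+\sqrt n\,h)$. This is $o_P(1)$ under their condition $nh^2\to0$.

Thus $\varphi_n^{-1}(\hat\theta_n-\theta^*)=\Gamma^{-1}\Delta_n+o_P(1)$. Regularity and efficiency follow from Le Cam's third lemma. $\square$

## 8. Proof of Theorem 5

As in [GJ, GG], we reveal the full state at a sparse set of times, and then show that this adds little information. The conditioning argument is in the spirit of [LY].

Fix $u_n\to u$. Let $\mathsf L_n$ be the likelihood ratio under complete observation, and let $\mathcal I=u^\top\Gamma u$. By Theorem 4, $\mathsf L_n$ is uniformly integrable and $E\mathsf L_n\to1$. So the likelihood ratio on any smaller $\sigma$-field $\mathcal G$ is $E[\mathsf L_n\mid\mathcal G]+o_P(1)$.

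Let $\mathcal G_n$ be generated by the observed positions. Fix $\ell>2q$ and split the sample into blocks of $\ell$ intervals. Let $\mathcal G_{n,\ell}$ be generated by $\mathcal G_n$, the states $X_{t_{\ell k}}$, and all states in the last incomplete block. That block contributes $o_P(1)$ to $\Delta_n$.

*Step 1: one block.* Consider a block that starts at $x$, and rescale it to $[0,\ell]$. Put
$$W(f)=\int_0^\ell f\,dW,\qquad z(f)=h^{-1/2}\int_0^\ell f(t)\,dX^0_{ht}.$$
Given $x$, Taylor's formula shows that the observations in the block are in affine bijection with $(z(f))_{f\in\mathcal S}$. Here $\mathcal S$ is spanned by the polynomials of degree at most $q$ and the functions $(j-t)_+^q$, $1\le j<\ell$. Its dimension is $\ell+q$. Let $e_1,\dots,e_{\ell+q}$ be an orthonormal basis of $\mathcal S$.

Let $\Sigma_k$ be the sum of the $S_j$ over block $k$, and put $M_k=E[\Sigma_k\mid\mathcal G_{n,\ell}]$. By the Markov property, the blocks are independent given $\mathcal G_{n,\ell}$. Also, $M_k$ depends only on the starting point and the observations of its own block. After increasing $p_0$, (23) gives $E_x\Sigma_k^4\le C_\ell N(x)$.

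Fix $x$ with $N(x)<\infty$. Then $(z(e_l))_l\to(\sigma(x)W(e_l))_l$ locally smoothly, and $\Sigma_k$ converges in $L^2$ to the same sum with coefficients frozen at $x$. By (23), this frozen sum is the score of the Gaussian experiment in which
$$(\sigma+\lambda\dot\sigma)W(f)+\lambda\dot b_0\int_0^\ell f$$
is observed for all $f$ that are polynomials of degree at most $q$ on each unit interval.

Conditioning a score on a statistic gives the score of that statistic. Since $1\in\mathcal S$, Lemma 9 shows that $M_k$ converges in $L^2$ to
$$\bar M_k=\sum_{l=1}^{\ell+q}\mathsf q_0(\sigma W(e_l))+\dot b_0^\top C_0^{-1}\sigma W(1).$$

*Step 2: the augmented experiment.* By Lemma 11 and the martingale central limit theorem,
$$\frac1{\sqrt n}\sum_kM_k=\Delta_{n,\ell}+o_P(1),\qquad\Delta_{n,\ell}:=\frac1{\sqrt n}\sum_k\bar M_k\Rightarrow\mathcal N(0,\mathcal I_\ell),$$
where $\mathcal I_\ell=u^\top\Gamma'u+O(1/\ell)$.

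Given $\mathcal G_{n,\ell}$, the variable $n^{-1/2}\sum_k(\Sigma_k-M_k)$ is a sum of independent centered terms. By Lemma 11 and the fourth-moment bound, its conditional variance tends to $\mathcal I-\mathcal I_\ell$, and the conditional Lyapunov condition holds in probability. So it is conditionally asymptotically $\mathcal N(0,\mathcal I-\mathcal I_\ell)$. Theorem 1 and the uniform integrability of $\mathsf L_n$ now give
$$E[\mathsf L_n\mid\mathcal G_{n,\ell}]=\exp(\Delta_{n,\ell}-\mathcal I_\ell/2)+o_P(1). \tag{24}$$

*Step 3: approximation by a function of the positions.* The space $\mathcal S$ contains the $\ell-q$ cardinal B-splines of degree $q$ that are supported in $[0,\ell]$. For such a spline $f$, the variable $z(f)$ is $h^{-q-1/2}$ times a difference of order $q+1$ of the positions. So it is observed.

Choose the basis so that $e_1,\dots,e_{\ell-q}$ span these splines. Let $e_0$ be the sum of the splines. Then $0\le e_0\le1$, and $e_0=1$ on $[q,\ell-q]$. Put
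$$F(x,z)=\dot b_0^\top C_0^{-1}z_0+\sum_{l=1}^{\ell-q}\mathsf q_0(z_l),\qquad M_k^0=F\big(x,(\sigma(x)W(e_l))_{l=0}^{\ell-q}\big).$$
The martingale differences $\bar M_k-M_k^0$ have second moments bounded uniformly in $\ell$. Hence
$$E\Big|\Delta_{n,\ell}-n^{-1/2}\sum_kM_k^0\Big|^2\le C/\ell. \tag{25}$$

Estimate $x$ by $\tilde x$, where $\tilde x^{q-j}$ is $h^{-j}$ times the forward difference of order $j$ of the positions at the start of the block. For fixed $\ell$, the Itô–Taylor formula gives
$$\tilde x=x+\sqrt h\,P'+O(h),\qquad z(e_l)=\sigma(x)W(e_l)+\sqrt h\,P_l''+O(h).$$
The errors are in every $L^p$, uniformly over the blocks. The terms $P'$ and $P_l''$ are finite sums of iterated Wiener integrals with coefficients that are tempered in $x$.

By Taylor's formula, $F(\tilde x,(z(e_l))_l)=M_k^0+\sqrt h\,P_k+O(h)$, where $P_k$ is of the same type. The function $g(x)=E[P_k\mid x]$ is tempered. Define the $\mathcal G_n$-measurable variables
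$$\tilde M_k=F(\tilde x,(z(e_l))_l)-\sqrt h\,g(\tilde x).$$
Then $\tilde M_k-M_k^0$ is the sum of a martingale difference of size $O(\sqrt h)$ in $L^2$ and a term $\psi_n(X_{t_{\ell(k-1)}})$ of size $O(h)$ in $L^4$.

The variance of $n^{-1/2}\sum_k\psi_n(X_{t_{\ell(k-1)}})$ is always $O(nh^2)$. Under the mixing assumption, Davydov's covariance inequality bounds it by $Ch^2(1+\sum_{j\ge1}\alpha(j\ell h)^{1/2})=O(h)$. So it tends to zero under either assumption. By (25), the statistic $D_{n,\ell}=n^{-1/2}\sum_k(\tilde M_k-E\tilde M_k)$ satisfies
$$\limsup_nE|D_{n,\ell}-\Delta_{n,\ell}|^2\le C/\ell. \tag{26}$$

*Step 4: removing the augmentation.* Let $n\to\infty$ and then $\ell\to\infty$. By (24) and (26), the difference between $E[\mathsf L_n\mid\mathcal G_{n,\ell}]$ and the $\mathcal G_n$-measurable variable $\exp(D_{n,\ell}-\mathcal I_\ell/2)$ tends to zero in probability.

The variables $E[\mathsf L_n\mid\mathcal G_{n,\ell}]$ are uniformly integrable in $(n,\ell)$. Truncating and conditioning on $\mathcal G_n$ therefore gives $E[\mathsf L_n\mid\mathcal G_{n,\ell}]-E[\mathsf L_n\mid\mathcal G_n]\to0$ in $L^1$. In the same iterated limit,
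$$\log E[\mathsf L_n\mid\mathcal G_n]-\Delta_{n,\ell}+\tfrac12u^\top\Gamma'u\to0\quad\text{in probability.}$$
The variables $\Delta_{n,\ell}$ are linear in $u$ and asymptotically normal, and $\mathcal I_\ell\to u^\top\Gamma'u$. Define the central sequence coordinatewise as $\log E[\mathsf L_n\mid\mathcal G_n]+\frac12u^\top\Gamma'u$, with $u$ running over the unit vectors. The LAN expansion follows. $\square$
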